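\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\gap}{gap}
\newcommand{\Reg}{\mathrm{Regret}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Fast and Furious Learning in All Zero-Sum Games:\\
A Little Randomness Replaces Vanishing Step Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bailey and Piliouras proved that gradient descent with any fixed step size has regret $O(\sqrt T)$ in $2\times2$ zero-sum games, and predicted similar guarantees for larger games and other follow-the-regularized-leader (FTRL) dynamics. Recent lower bounds for fictitious play imply that, under deterministic play, no exponent below $1$ is valid for all games and step sizes. We show that a little randomness removes this obstruction.

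First, multiplicative weights with any fixed step size, where the players simply sample their actions, has regret $\tilde O(d^2T^{2/3})$ in every zero-sum game with $d$ actions in total. The algorithm is unmodified and no noise is added. Second, if payoffs are observed with arbitrarily small noise, then every FTRL dynamic, including fictitious play, has regret $\tilde O(\sqrt T)$ in every zero-sum game. The order is exactly $\sqrt T$ whenever the equilibrium is unique and not pure, so Karlin's conjectured rate holds under noise. Third, if players update in random order, a $\tilde O(\sqrt T)$ bound holds in every finite game. All three proofs use the fact that the dynamics never compress volume in the dual space.
\end{abstract}

\section{Introduction}

The textbook analysis of follow-the-regularized-leader (FTRL) in a repeated zero-sum game gives two guarantees \cite{CL06}:
\begin{itemize}
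\item[i)] With a step size of order $1/\sqrt T$, regret is $O(\sqrt T)$ and average play approaches equilibrium at rate $T^{-1/2}$.
\item[ii)] With a fixed step size $\eta$, regret is $O(1/\eta+\eta T)$ and average play eventually has equilibrium gap $O(\eta)$.
\end{itemize}
Bailey and Piliouras \cite{BP19} found that (ii) can be far from the truth when both players learn. In $2\times2$ games with a unique fully mixed equilibrium, gradient descent has regret $O(\sqrt T)$ for every fixed $\eta$. They called this behavior ``fast and furious'' and expected it to extend to large games and general regularizers. The limiting case $\eta=\infty$ is fictitious play, for which Karlin \cite{Kar59} had conjectured the same rate in 1959.

Large games turned out to be much less well behaved. Wang \cite{Wang25} refuted Karlin's conjecture without exploiting ties. Abernethy, Lazarsfeld and Wibisono \cite{ALW26} then built, for every $k\ge2$, a game in which fictitious play has regret $\Theta(T^{1-1/k})$. Gradient descent with a large fixed step size follows the same trajectories (Appendix \ref{app:lower}).

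These slow trajectories are scheduled down to the single iteration. Actual play is seldom so precise: players sample their actions, measure payoffs with error, and revise at irregular times. We show that each of these effects is enough, on its own, to restore a rate whose exponent does not depend on the game.

\medskip\noindent
{\bf Our results.} Let $d$ be the total number of actions. All step sizes are fixed and arbitrary.

We first consider multiplicative weights (MWU) in its usual randomized form, in which each player samples an action and updates against the realized actions of the others. We prove that its regret is $O(d^2T^{2/3}\log^{1/3}T)$ in every two-player or network zero-sum game (Theorem \ref{thm:mwu}). The constant does not depend on the payoffs, and nothing is assumed about the equilibria. Hence untuned MWU finds an $\varepsilon$-equilibrium in $\mathrm{poly}(d,1/\varepsilon)$ iterations, for all $\varepsilon$ at once. Bailey, Nagarajan and Piliouras \cite{BNP21} had predicted sublinear regret for this dynamic from heuristics and simulations.

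We next allow any regularizer, or none, and let the observed payoffs carry independent noise. With Gaussian noise of size $\sigma\le1$, the regret is $\tilde O(d\sqrt T/\sigma)$ in every zero-sum game. If the equilibrium is unique, it is $O(\sqrt T)$ with no logarithm (Theorem \ref{thm:noise}). The order $\sqrt T$ is attained in every game whose equilibrium is unique and not pure, and the power of $\sigma$ cannot be improved (Theorem \ref{thm:lower}).

Finally, if one random player updates in each iteration, neither payoff noise nor the zero-sum assumption is needed. Fictitious play from any initial condition, and any FTRL dynamic from a slightly randomized one, has regret $O(\sqrt{T\log T})$ in every finite game (Theorem \ref{thm:async}).

These are guarantees for self-play. The randomness does not protect against an adversary, who can always reward an action that noisy fictitious play is not currently using. Our proofs work in the dual space of payoff vectors, where regret accumulates only near ties between a player's leading actions. The dynamics cannot compress volume in this space, so they cannot undo the spreading caused by randomness. A distribution concentrated near the ties must spread at a definite rate. Since only polynomial volume is reachable in $T$ iterations, few iterations can be spent near ties. The hardest case is sampled MWU, where the randomness moves the state along a tie and never directly across it.

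\section{Preliminaries}\label{sec:prelim}

There are $N\ge2$ players. Player $i$ has $n_i\ge 2$ actions and chooses from the simplex $\X_i\subset\R^{n_i}$. Put $d=\sum_i n_i$ and $\X=\prod_i\X_i\subset\R^d$. Let $\cS$ be the set of vertices of $\X$, that is, the pure profiles. Subscripts $i,k$ select a player's block of a vector in $\R^d$, and subscripts $a,a'$ select a single action. The vector $u_i(x)\in[-1,1]^{n_i}$ lists the expected payoffs of player $i$'s actions. It depends only on the other players' strategies $x_{-i}$.

We call the game \emph{zero-sum} if $u(x)=Jx$, where $J=-J^\intercal$ has zero diagonal blocks. This covers network zero-sum games, as well as the two-player game with payoff matrix $A$, for which
\[
J=\begin{pmatrix}0&A\\-A^\intercal&0\end{pmatrix}.
\]
Since $x\cdot Jx=0$, the quantity $\gap(x)=\max_{x'\in\X}x'\cdot Jx$ is the sum of the players' gains from their best deviations. It vanishes exactly at the Nash equilibria.

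\subsection{Online Learning in Discrete Time}

Player $i$ has a continuous regularizer $h_i:\X_i\to\R$ and a step size $\eta_i\in(0,\infty]$. Given a payoff vector $y_i\in\R^{n_i}$, she chooses
\begin{equation}
Q_i(y_i)\in\argmax_{x_i\in\X_i}\Big\{y_i\cdot x_i-\frac{h_i(x_i)}{\eta_i}\Big\},\tag{FTRL}\label{eq:ftrl}
\end{equation}
where $Q_i$ is a fixed Borel selection. Gradient descent is the case $h_i(x_i)=\|x_i\|_2^2/2$. Fictitious play is the case $\eta_i=\infty$ with $Q_i$ taking pure values. MWU uses negative entropy and $\eta_i<\infty$, which gives $Q_a(y)\propto e^{\eta_iy_a}$. Write $Q(y)=(Q_i(y_i))_i$ and $x^t=Q(y^t)$. The initial vector $y^0$ is arbitrary and deterministic unless we say otherwise. We study three update rules.

In the first, the players use MWU and sample their actions independently. Let $\pi_s(y)$ be the probability of $s\in\cS$ under the product distribution $Q(y)$. Then
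\begin{equation}
s^t\sim\pi(y^t),\qquad y^{t+1}=y^t+Js^t.\tag{Stochastic MWU}\label{eq:smwu}
\end{equation}

In the second, the regularizers are arbitrary and
\begin{equation}
y^{t+1}=y^t+Jx^t+\xi^t.\tag{Noisy FTRL}\label{eq:nftrl}
\end{equation}
The errors $\xi^t\in\R^d$ are i.i.d.\ with mean zero and a bounded density $\nu$, and $\E e^{c\|\xi\|_2^2}<\infty$ for some $c>0$. Gaussian or uniform noise of any positive size qualifies.

In the third, the game is arbitrary, and players $k_0,k_1,\dots$ are drawn independently and uniformly:
\begin{equation}
y_i^{t+1}=y_i^t+\mathbf 1\{k_t=i\}\,u_i(x^t).\tag{Asynchronous FTRL}\label{eq:aftrl}
\end{equation}

\subsection{Regret in Online Learning}

Regret is always measured with the true payoffs and over all iterations:
\[
\Reg_i(T)=\max_{x_i\in\X_i}\sum_{t=0}^{T-1}(x_i-x_i^t)\cdot u_i(x^t),\qquad \Reg(T)=\sum_i\Reg_i(T).
\]
Let $\bar x^T=\frac1T\sum_{t<T}x^t$. In a zero-sum game,
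\begin{equation}\label{eq:gap}
\Reg(T)=T\gap(\bar x^T).
\end{equation}
For \eqref{eq:smwu} we use the realized profiles $s^t$ in place of $x^t$, and their average $\bar s^T$ in \eqref{eq:gap}. Throughout, $T\ge2$ and $0<\delta\le1/2$.

\section{The Geometry of FTRL}\label{sec:geometry}

The following lemma is the property of zero-sum games that drives our bounds. It holds for all step sizes.

\begin{lem}\label{lem:volume}
Consider a zero-sum game.
\begin{itemize}
\item[(a)] For any regularizers, the map $F(y)=y+JQ(y)$ satisfies $\int\phi(F(y))\,dy\le\int\phi(y)\,dy$ for every Borel $\phi\ge0$.
\item[(b)] For MWU, $\sum_{s\in\cS}\pi_s(z-Js)\le1$ for every $z\in\R^d$.
\end{itemize}
\end{lem}

Part (a) is a form of the volume expansion discovered by Cheung and Piliouras \cite{CP19}. Part (b) is a counting version: the transition probabilities into any state sum to at most one. Both are proved in Appendix \ref{app:volume}.

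\subsection{Convex Conjugate of the Regularizer}

Let $H_i(y_i)$ be the maximum value in \eqref{eq:ftrl}. This function is convex and $1$-Lipschitz for $\|\cdot\|_\infty$, and $Q_i(y_i)$ is a subgradient of it. Set
\[
b_i=\frac{\max h_i-\min h_i}{\eta_i}+2\|y_i^0\|_\infty .
\]
We have $x_i\cdot y_i\le H_i(y_i)+\max h_i/\eta_i$ and $H_i(y_i^0)\le\|y_i^0\|_\infty-\min h_i/\eta_i$. Therefore
\begin{equation}\label{eq:basic}
x_i\cdot(y_i-y_i^0)\le b_i+H_i(y_i)-H_i(y_i^0)\qquad\text{for all }x_i\in\X_i,\ y_i\in\R^{n_i}.
\end{equation}
Regret is thus controlled by the one-step errors $B_i(y_i,v)=H_i(y_i+v)-H_i(y_i)-v\cdot Q_i(y_i)$. By convexity,
\begin{equation}\label{eq:breg}
0\le B_i(y_i,v)\le v\cdot\big(Q_i(y_i+v)-Q_i(y_i)\big)\le2\|v\|_\infty.
\end{equation}

These errors are small on average under any density that varies slowly in the direction $v$. From now on, $\|\cdot\|$ without a subscript is the $L^2$ norm for the measure in use.

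\begin{lem}\label{lem:shear}
Let $v$ be a Borel function of $y_{-i}$ with values in $[-R,R]^{n_i}$. Let $m$ be a measure preserved by the shear $G(y)=(y_i+v,y_{-i})$. Then for all $g\in L^2(m)$,
\[
\int B_i(y_i,v)\,g^2\,dm\le2R\,\|g\|\,\|g\circ G-g\|.
\]
\end{lem}

\begin{proof}
Put $\phi(y)=v\cdot Q_i(y_i)$, so that $|\phi|\le R$. By \eqref{eq:breg}, $B_i\le\phi\circ G-\phi$. Since $G$ preserves $m$, the integral is at most $\int(\phi\circ G)\,(g^2-(g\circ G)^2)\,dm$. Now apply Cauchy--Schwarz.
\end{proof}

\subsection{From Volume to Time Spent Near Ties}

Let $(y^t)$ be a Markov chain on a $\sigma$-finite measure space $(\Omega,m)$. Write $\E_y$ for expectation given $y^0=y$, and $Pg(y)=\E_y\,g(y^1)$. We call the chain \emph{non-compressing} if $\int P\phi\,dm\le\int\phi\,dm$ for all $\phi\ge0$. For such a chain $\|Pg\|\le\|g\|$, by Jensen's inequality. Define
\[
\cE(g)=\|g\|^2-\|Pg\|^2,\qquad \cF(g)=\int\E_y\big(g(y^1)-g(y)\big)^2\,dm(y).
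\]
The next lemma is a discrete-time form of the exponential weight method from heat kernel theory \cite{Dav87,Wu00}.

\begin{lem}\label{lem:occupation}
Suppose the chain is non-compressing and $y^0$ has density $p\in L^2(m)$. Let $D\ge0$ be bounded and measurable. Let $0<\alpha\le\beta$, $\ell>0$, $n\ge1$ and $m(U)<\infty$.
\begin{itemize}
\item[(a)] If $\int Dg^2dm\le\alpha\|g\|^2+\beta\,\cE(g)$ for all $g\in L^2(m)$, then
\[
\Pr\Big[\sum_{t=1}^nD(y^t)\ge2\alpha n+4\beta\ell\ \text{ and }\ y^n\in U\Big]\le\|p\|\,m(U)^{1/2}e^{-\ell}.
\]
\item[(b)] If $\int Dg^2dm\le\alpha\|g\|^2+\beta\,\cF(g)$ for all $g\in L^2(m)$, and $y^0,\dots,y^{2n}\in U$ almost surely, then
\[
\Pr\Big[\sum_{t=1}^nD(y^t)\ge4\alpha n+16\beta\ell\Big]\le2\|p\|\,m(U)^{1/2}e^{-\ell}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\lambda=1/(2\alpha+2\beta)$. Given $f\in L^2(m)$, put $g=e^{\lambda D}f$. Then
\[
\|f\|^2=\int e^{-2\lambda D}g^2dm\ \ge\ \|g\|^2-2\lambda\int Dg^2dm\ \ge\ \frac{\beta}{\alpha+\beta}\|Pg\|^2 .
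\]
So the operator $P_\lambda f=P(e^{\lambda D}f)$ has norm at most $e^{\alpha/(2\beta)}$. By the Markov property,
\[
\E\Big[e^{\lambda\sum_{t=1}^nD(y^t)}\mathbf 1_U(y^n)\Big]=\langle p,P_\lambda^n\mathbf 1_U\rangle\le\|p\|\,m(U)^{1/2}e^{\alpha n/(2\beta)}.
\]
The claim follows from Markov's inequality, because $\lambda\ge1/(4\beta)$.

(b) Consider the lazy chain $\tilde y^t=y^{N_t}$, where $N_t$ counts heads in $t$ fair coin flips independent of the chain. Its operator is $\tilde P=(I+P)/2$, and it is non-compressing. By Jensen's inequality,
\[
(\tilde Pg)(y)^2\le\E_y\Big[\frac{g(y)^2+g(y^1)^2}{2}-\frac{(g(y^1)-g(y))^2}{4}\Big].
\]
Integration gives $\cF(g)\le4(\|g\|^2-\|\tilde Pg\|^2)$. Thus (a) applies to the lazy chain, with $4\beta$ and $2n$ in place of $\beta$ and $n$. The event $N_{2n}\ge n$ is independent of $(y^t)$ and has probability at least $1/2$. On this event, $\sum_{t=1}^{2n}D(\tilde y^t)\ge\sum_{t=1}^nD(y^t)$.
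\end{proof}

\section{$\tilde O(T^{2/3})$ Regret for Stochastic MWU in Zero-Sum Games}\label{sec:mwu}

In this section and in Appendix \ref{app:mwu}, $C$ denotes constants that depend only on $N$ and $\eta_1,\dots,\eta_N$.

\begin{thm}\label{thm:mwu}
In any zero-sum game updated by \eqref{eq:smwu}, each player $i$ satisfies, with probability at least $1-\delta$,
\[
\Reg_i(T)\le b_i+C\,d^2\,T^{2/3}\log^{1/3}(T/\delta).
\]
\end{thm}

\begin{cor}\label{cor:mwu}
Under \eqref{eq:smwu}, almost surely $\gap(\bar s^T)=O((\log T/T)^{1/3})$. If player $i$'s actions have distinct payoffs against each pure profile of the others, then almost surely
\[
\frac1T\sum_{t<T}\big(1-\|x_i^t\|_2^2\big)=O\big((\log T/T)^{1/3}\big).
\]
\end{cor}

So average play converges to the set of exact equilibria, while the day-to-day strategies are nearly pure in most iterations.

The proof tracks the variance of player $i$'s payoff under her own mixed strategy, averaged over the opponents' actions:
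\begin{equation}\label{eq:V}
V_i(y)=\sum_{s\in\cS}\pi_s(y)\sum_{(a,a')}Q_a(y)Q_{a'}(y)\big((Js)_a-(Js)_{a'}\big)_+^2\ \in[0,1].
\end{equation}
The inner sum runs over ordered pairs of distinct actions of player $i$. The chain lives on the countable set $\Omega=y^0+J\mathbb Z^d$, which we equip with counting measure. By Lemma \ref{lem:volume}(b), it is non-compressing. The main step is the following inequality, proved in Appendix \ref{app:mwu}.

\begin{lem}\label{lem:key}
For every integer $L\ge1$ and every $g\in\ell^2(\Omega)$,
\[
\sum_{y\in\Omega}V_i(y)g(y)^2\le C\,\frac{d^2\log d}{L}\,\|g\|^2+C\,(d^2L+L^2)\,\cF(g).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:mwu}]
Put $\Lambda=\log(T/\delta)$ and $\tau=(T/\Lambda)^{1/3}$, so that $T^{2/3}\Lambda^{1/3}=T/\tau=\tau^2\Lambda$. We first show that, with probability at least $1-\delta/2$,
\begin{equation}\label{eq:sumV}
\sum_{t<T}V_i(y^t)\le Cd^2T/\tau.
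\end{equation}
If $\tau<d^2$, both \eqref{eq:sumV} and the theorem are trivial, since $V_i\le1$ and $\Reg_i(T)\le2T$. Otherwise take $L=\lceil\tau\log d\rceil\ge d^2$. Lemma \ref{lem:key} then gives the hypothesis of Lemma \ref{lem:occupation}(b), with $\alpha=Cd^2/\tau$ and $\beta=2CL^2\ge\alpha$.

The initial law is a point mass, so $\|p\|=1$. The states $y^0,\dots,y^{2T}$ lie in $U=y^0+J\{0,\dots,2T\}^d$. Choose
\[
\ell=\tfrac d2\log(2T+1)+\log(4/\delta)\le Cd\Lambda.
\]
With probability at least $1-\delta/2$,
\[
\sum_{t<T}V_i(y^t)\le1+4\alpha T+16\beta\ell\le C\big(d^2T/\tau+d(\log d)^2\,\tau^2\Lambda\big),
\]
which proves \eqref{eq:sumV}.

By \eqref{eq:basic}, $\Reg_i(T)\le b_i+\sum_{t<T}\Delta^t$, where
\[
\Delta^t=H_i(y_i^{t+1})-H_i(y_i^t)-s_i^t\cdot u_i(s^t)\in[-2,2].
\]
The players sample independently, so the conditional mean of $\Delta^t$ given the past is $\sum_s\pi_s(y^t)B_i(y_i^t,u_i(s))$. For MWU,
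\[
v\cdot\nabla^2H_i\,v=\eta_i\sum_{(a,a')}Q_aQ_{a'}(v_a-v_{a'})_+^2 .
\]
Moving $y_i$ by at most $1$ in each coordinate changes each $Q_a$ by a factor of at most $e^{2\eta_i}$. By Taylor's theorem, the conditional mean is therefore at most $\frac12\eta_ie^{4\eta_i}V_i(y^t)$. Azuma's inequality now gives, with probability at least $1-\delta/2$,
\[
\sum_{t<T}\Delta^t\le C\sum_{t<T}V_i(y^t)+C\sqrt{T\Lambda}.
\]
Since $\sqrt{T\Lambda}=T/\tau^{3/2}\le T/\tau$, the theorem follows from \eqref{eq:sumV}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mwu}]
Take $\delta=T^{-2}$ and apply the Borel--Cantelli lemma. The first claim then follows from \eqref{eq:gap}. If player $i$'s payoffs against each pure profile are separated by $\gamma>0$, then $V_i(y^t)\ge\frac12\gamma^2(1-\|x_i^t\|_2^2)$. The second claim follows from \eqref{eq:sumV}.
\end{proof}

\section{$\Theta(\sqrt T)$ Regret for Noisy FTRL in Zero-Sum Games}\label{sec:noise}

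\begin{thm}\label{thm:noise}
Consider any zero-sum game updated by \eqref{eq:nftrl}, with any regularizers and any step sizes in $(0,\infty]$. Fix a player $i$.
\begin{itemize}
\item[(i)] With probability at least $1-\delta$,
\[
\max_{t\le T}\Reg_i(t)\le b_i+C\sqrt{T\log(T/\delta)},
\]
where $C$ depends only on $d$ and $\nu$. For noise $\mathcal N(0,\sigma^2I)$ with $0<\sigma\le1$, the last term may be replaced by an absolute constant times
\[
\frac{d\log d}{\sigma}\sqrt{T\log\frac{dT}{\sigma\delta}} .
\]
\item[(ii)] If the Nash equilibrium is unique, there are $C,c>0$ such that for all $T$ and all $r>0$,
\[
\Pr\Big[\max_{t\le T}\Reg_i(t)\ge r\sqrt T\Big]\le Ce^{-cr^2}.
\]
\end{itemize}
\end{thm}

Combining this with \eqref{eq:gap} and the Borel--Cantelli lemma gives Karlin's rate under noise.

\begin{cor}
Under \eqref{eq:nftrl}, and in particular under noisy fictitious play, almost surely $\gap(\bar x^T)=O(\sqrt{\log T/T})$. If the equilibrium is unique, then $\E\gap(\bar x^T)=O(T^{-1/2})$.
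\end{cor}

We use three parameters of the noise.
\begin{itemize}
\item Let $\mu=\E(1+\|\xi\|_\infty)^2$.
\item Let $\kappa\in(0,1]$ satisfy $1-|\hat\nu(\omega)|^2\ge\kappa\min\{1,\|\omega\|_2^2\}$ for all $\omega$, where $\hat\nu$ is the characteristic function. Such a $\kappa$ exists because the covariance is positive definite, $|\hat\nu|<1$ away from the origin, and $\hat\nu$ vanishes at infinity.
\item Let $\varsigma$ satisfy $\E e^{\lambda(f(\xi)-\E f(\xi))}\le e^{\lambda^2\varsigma^2/2}$ for all real $\lambda$ and all $f$ that are $1$-Lipschitz for $\|\cdot\|_\infty$. Such a $\varsigma$ exists because $|f(\xi)-\E f(\xi)|\le\|\xi\|_\infty+\E\|\xi\|_\infty$.
\end{itemize}
For $\mathcal N(0,\sigma^2I)$ with $\sigma\le1$, we have $\mu=O(\log d)$ and $\|\nu\|\le\sigma^{-d/2}$, and we may take $\kappa=\sigma^2/2$ and $\varsigma=\sigma$.

By Lemma \ref{lem:volume}(a), the chain is non-compressing for Lebesgue measure. Set
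\[
\Gamma=\mu\sqrt{d/\kappa},\qquad D_i(y)=\E\,B_i\big(y_i,\,u_i(Q(y))+\xi_i\big)\in[0,2\Gamma].
\]
The following lemma is proved in Appendix \ref{app:fourier}.

\begin{lem}\label{lem:fourier}
For all $g\in L^2(\R^d)$, $\ \int D_i\,g^2\,dy\le2\Gamma\,\|g\|\sqrt{\cE(g)}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:noise}]
Let $W^t=\sum_{\tau<t}\xi^\tau$. Let $\mathcal M_i^t$ be the martingale that starts at $0$ and has increments $H_i(y_i^{t+1})-\E[H_i(y_i^{t+1})\mid y^t]$. Put
\[
Z_T=\max_{t\le T}\max_i|\mathcal M_i^t|+\max_{t\le T}\|W^t\|_\infty.
\]
This involves $N+d\le3d/2$ scalar martingales with $\varsigma$-sub-Gaussian increments. By the maximal inequality,
\begin{equation}\label{eq:Z}
\Pr[Z_T\ge z]\le3d\,e^{-z^2/(8\varsigma^2T)}.
\end{equation}
The noise has mean zero, so $H_i(y_i^t)-H_i(y_i^0)=\mathcal M_i^t+\sum_{\tau<t}\big(x_i^\tau\cdot u_i(x^\tau)+D_i(y^\tau)\big)$. Also $\sum_{\tau<t}u_i(x^\tau)=y_i^t-y_i^0-W_i^t$. Hence \eqref{eq:basic} gives
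\begin{equation}\label{eq:decomp}
\max_{t\le T}\Reg_i(t)\le b_i+\sum_{t<T}D_i(y^t)+Z_T.
\end{equation}

For $t\ge1$, let $p_t$ be the density of $y^t$. It is a mixture of translates of $\nu$, so $\|p_t\|\le\|\nu\|$. We claim that for all $t_0,n\ge1$, all $\ell>0$ and every cube $U$,
\begin{equation}\label{eq:tail}
\Pr\Big[\sum_{t=t_0+1}^{t_0+n}D_i(y^t)\ge6\Gamma\sqrt{n\ell}\ \text{ and }\ y^{t_0+n}\in U\Big]\le\|p_{t_0}\|\,|U|^{1/2}e^{-\ell}.
\end{equation}
If $\ell>n$, the event is empty. If $\ell\le n$, Lemma \ref{lem:fourier} gives the hypothesis of Lemma \ref{lem:occupation}(a) with $\alpha=\Gamma\sqrt{\ell/n}$ and $\beta=\Gamma\sqrt{n/\ell}$, and \eqref{eq:tail} follows.

Now take $z=\varsigma\sqrt{8(T+1)\log(6d/\delta)}$. By \eqref{eq:Z}, $Z_{T+1}<z$ with probability at least $1-\delta/2$. On this event, $y^{T+1}$ lies in the cube $U$ with center $y^0$ and side $2(T+1+z)$. Apply \eqref{eq:tail} with $t_0=1$, $n=T$ and $\ell=\max\{1,\log(2\|\nu\||U|^{1/2}/\delta)\}$. By \eqref{eq:decomp}, with probability at least $1-\delta$,
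\[
\max_{t\le T}\Reg_i(t)\le b_i+4\Gamma+6\Gamma\sqrt{T\ell}+z.
\]
In general $\ell\le C\log(T/\delta)$. In the Gaussian case, $\Gamma=O(\sigma^{-1}\sqrt d\log d)$ and $\ell=O(d\log(dT/(\sigma\delta)))$ with absolute constants. This proves (i).

For (ii), uniqueness of the equilibrium confines $y^T$ to a cube whose side is comparable to the regret plus $Z_T$. At the same time, $\|p_{T/2}\|^2$ decays like $T^{-d/2}$. The two powers of $T$ cancel in \eqref{eq:tail}, which removes the logarithm. Appendix \ref{app:nolog} gives the full argument.
\end{proof}

The next theorem shows that neither the power of $T$ nor the power of $\sigma$ can be improved. Its proof is in Appendix \ref{app:lower}.

\begin{thm}\label{thm:lower}
\leavevmode
\begin{itemize}
\item[(i)] If a zero-sum game has a unique equilibrium and it is not pure, then every instance of \eqref{eq:nftrl} satisfies $\E\max_{t\le T}\Reg(t)=\Theta(\sqrt T)$.
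\item[(ii)] For every integer $k\ge3$, there are a two-player zero-sum game, an initial vector and a constant $c>0$ with the following property. For all large $T$, under Gaussian noise with $\sigma=c/\sqrt T$, fictitious play has
$\Reg(T)=\Omega(\sigma^{-(1-2/k)}\sqrt T)$
with probability at least $1/2$. The same holds for gradient descent with any sufficiently large fixed step size.
\end{itemize}
\end{thm}

\section{$\tilde O(\sqrt T)$ Regret for Asynchronous FTRL in General Games}

When only one player updates, the step is a shear, and shears preserve volume whatever the payoffs are.

\begin{thm}\label{thm:async}
Consider any finite game updated by \eqref{eq:aftrl}, with any regularizers and step sizes. Let $y^0$ be uniform on a cube of side $\varepsilon\le1$. Each player $i$ satisfies, with probability at least $1-\delta$,
\[
\Reg_i(T)\le Nb_i+C\sqrt{NdT\log\frac{dT}{\varepsilon\delta}},
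\]
where $C$ is absolute. For fictitious play, the bound also holds from every deterministic $y^0$, with $\varepsilon=1$ and with $d$ replaced by $d'=\sum_i\prod_{k\ne i}n_k$.
\end{thm}

Consequently, the time-averaged distribution of play is an $O(\sqrt{\log T/T})$-approximate coarse correlated equilibrium.

\begin{proof}
In the first case, let $m$ be Lebesgue measure. In the second, let $m$ be counting measure on the coset through $y^0$ of the group generated by the possible increments, of which there are at most $d'$. Each shear $G_k(y)=(y_k+u_k(Q(y)),y_{-k})$ is a bijection that preserves $m$. So the chain is non-compressing, and $\cF(g)=\frac1N\sum_k\|g\circ G_k-g\|^2$.

Put $D_i(y)=B_i(y_i,u_i(Q(y)))\in[0,2]$. By Lemma \ref{lem:shear},
\[
\int D_i\,g^2\,dm\le2\sqrt N\,\|g\|\sqrt{\cF(g)}.
\]
The states $y^0,\dots,y^{2T}$ lie in a set $U$ for which $\|p\|^2m(U)$ is at most $(1+4T/\varepsilon)^d$ in the first case and $(2T+1)^{d'}$ in the second. Let $\ell=\log(4\|p\|m(U)^{1/2}/\delta)$. Then, with probability at least $1-\delta/2$,
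\begin{equation}\label{eq:asyncD}
\sum_{t<T}D_i(y^t)\le2+20\sqrt{NT\ell}.
\end{equation}
This is trivial if $\ell>T$. Otherwise it is Lemma \ref{lem:occupation}(b) with $\alpha=\sqrt{N\ell/T}$ and $\beta=\sqrt{NT/\ell}$.

For an action $a$ of player $i$, let $\theta_a^t=(e_a-x_i^t)\cdot u_i(x^t)-D_i(y^t)$. This is a function of $y^t$, and $|\theta^t_a|\le4$. By \eqref{eq:basic}, $\sum_{t<T}\mathbf 1\{k_t=i\}\theta_a^t\le b_i$. The terms $(1-N\mathbf 1\{k_t=i\})\theta_a^t$ are martingale differences bounded by $4N$. By Azuma's inequality and a union bound, with probability at least $1-\delta/2$,
\[
\max_a\sum_{t<T}\theta_a^t\le Nb_i+4N\sqrt{2T\log(2d/\delta)}.
\]
Adding \eqref{eq:asyncD} and using $N\le d\le d'$ completes the proof.
\end{proof}

\section{Related Work}

Robinson \cite{Rob51} proved that fictitious play converges in two-player zero-sum games, and Shapiro \cite{Sha58} extracted the regret bound $O(T^{1-1/(d-2)})$ from her argument. FTRL with a fixed step size plays asymptotic best responses to the empirical average. For two players, convergence without a rate can therefore be obtained from the theory of generalised weakened fictitious play \cite{LC06}. Our contribution is the rate, with an exponent independent of $d$ and constants polynomial in $d$.

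\textit{Fixed step sizes and Karlin's conjecture.}
Beyond the $2\times2$ case \cite{BP19}, the $\sqrt T$ bound is known for fictitious play on diagonal games with a fixed tie-breaking order \cite{ALW21}. It is also known for symmetric play in generalized rock-paper-scissors games, under fictitious play and under gradient descent with large steps \cite{LPSW25}. Daskalakis and Pan \cite{DP14} refuted Karlin's conjecture using adversarial tie-breaking, and \cite{Wang25,ALW26} removed the need for ties. Theorem \ref{thm:noise} shows that any fixed amount of noise destroys every polynomial slowdown of this kind.

\textit{Stochastic learning dynamics.}
The closest work to Theorem \ref{thm:mwu} is \cite{BNP21}. It shows that \eqref{eq:smwu} concentrates on pure strategies in two-player games with distinct entries and small step sizes, and it reports regret close to $\sqrt T$ in simulations. Corollary \ref{cor:mwu} gives a rate for this concentration, for all step sizes and for networks. Cauvin, Legacci and Mertikopoulos \cite{CLM25} and Lotidis et al.\ \cite{LMBB25} study how persistent noise affects recurrence and drives regularized learning toward the boundary.

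\textit{Perturbed leaders.}
Following the leader with a random-walk perturbation has regret $O(\sqrt T)$ against an oblivious opponent \cite{DLN13}. Li and Tewari \cite{LT18} prove a similar bound for fictitious play on a random subsample of the past. They also show that an adaptive opponent can force linear regret if the subsample is not redrawn. Our players never redraw, and their opponents do react to them, so these results do not apply.

\textit{Volume and heat kernels.}
Continuous-time FTRL preserves volume in the dual space and has bounded regret \cite{MPP18}. In discrete time, Cheung and Piliouras \cite{CP19} used volume expansion to establish chaos, and we use the same phenomenon to bound regret. With simultaneous updates outside the zero-sum class, fixed step sizes can produce linear regret \cite{CFMP20}. Our analytic tools are classical. Lemma \ref{lem:occupation} follows the approach of Davies \cite{Dav87} and Wu \cite{Wu00}. Lemma \ref{lem:nash} is Nash's decay estimate \cite{Nash58}, proved by Schonbek's Fourier splitting \cite{Sch85}.

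\section{Conclusion}

Fast and furious learning extends to all zero-sum games once play is slightly random. The sampling already present in MWU gives regret $\tilde O(T^{2/3})$. Small observation errors or a random order of updates give $\tilde O(\sqrt T)$ for every regularizer and step size.

We leave three questions open. We do not know whether the exponent $2/3$ in Theorem \ref{thm:mwu} is optimal. We do not know whether the logarithm in Theorem \ref{thm:noise} is needed when the equilibrium is not unique. Finally, our method needs fresh randomness, so it does not decide whether the deterministic dynamics have regret $O(\sqrt T)$ in almost every game.

\appendix

\section{Proof of Lemma \ref{lem:volume}}\label{app:volume}

(a) Let $H(y)=\sum_iH_i(y_i)$. It is convex and Lipschitz, and $\nabla H=Q$ almost everywhere. Let $H_\varepsilon$ be a standard mollification of $H$ at scale $\varepsilon$, plus $\varepsilon\|y\|_2^2/2$. Then $H_\varepsilon$ is smooth and strictly convex, and $\nabla H_\varepsilon\to Q$ almost everywhere as $\varepsilon\to0$. Put $F_\varepsilon(y)=y+J\nabla H_\varepsilon(y)$.

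The map $F_\varepsilon$ is injective. Indeed, suppose $F_\varepsilon(y)=F_\varepsilon(y')$, and let $v=\nabla H_\varepsilon(y)-\nabla H_\varepsilon(y')$. Then $(y-y')\cdot v=-v\cdot Jv=0$, and strict convexity forces $y=y'$.

With $S=\nabla^2H_\varepsilon(y)$, the Jacobian determinant of $F_\varepsilon$ is
\[
\det(I+JS)=\det(I+S^{1/2}JS^{1/2})\ge1,
\]
because the nonzero eigenvalues of a real skew-symmetric matrix come in conjugate imaginary pairs. By change of variables, $|F_\varepsilon^{-1}(O)|\le|O|$ for every open set $O$.

For open $O$ we have $\mathbf 1_O\circ F\le\liminf_{\varepsilon\to0}\mathbf 1_O\circ F_\varepsilon$ almost everywhere. Fatou's lemma gives $|F^{-1}(O)|\le|O|$. Outer regularity extends this to Borel sets, and monotone approximation extends it to functions $\phi\ge0$.

\medskip
(b) Let $\zeta\in\R^d$ have independent coordinates, with $\eta_i\zeta_a$ standard Gumbel for each action $a$ of player $i$. By the Gumbel representation of exponential weights, $\pi_s(y)$ is the probability that $s$ is the unique maximizer of $s'\mapsto(y+\zeta)\cdot s'$ over $\cS$. Let $E_s$ be this event for $y=z-Js$. If $E_s$ and $E_{s'}$ both occur with $s\ne s'$, then
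\[
(z-Js+\zeta)\cdot(s-s')>0\qquad\text{and}\qquad(z-Js'+\zeta)\cdot(s'-s)>0.
\]
Adding these gives $(s-s')\cdot J(s-s')<0$, which contradicts skew-symmetry. So the events $E_s$ are disjoint, and their probabilities sum to at most one. \qed

\section{Details of Theorem \ref{thm:mwu}}\label{app:mwu}

We prove Lemma \ref{lem:key}. Fix $i$, $L$ and $g$. For an ordered pair $(a,a')$ of distinct actions of player $i$, define
\[
w=J(e_{a'}-e_a),\qquad q(y)=Q_a(y)Q_{a'}(y).
\]
The weight $q$ is large only when $a$ and $a'$ are nearly tied for the lead. The vector $w$ plays two roles. It is the change in the next state when player $i$ samples $a'$ instead of $a$. By skew-symmetry, it also determines how the score difference $y_a-y_{a'}$ moves:
\[
w\cdot s=(Js)_a-(Js)_{a'}\in[-2,2]\qquad(s\in\cS).
\]
Translation by $w$ preserves $\Omega$. Block $i$ of $w$ is zero, so $q(y+w)=q(y)$. By \eqref{eq:V},
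\[
V_i=\sum_{(a,a')}V_{aa'},\qquad V_{aa'}(y)=q(y)\sum_s\pi_s(y)(w\cdot s)_+^2 .
\]

\subsection{Sampling Moves the State Along a Tie}

Let $Y_{aa'}=\sum_{z\in\Omega}q(z)\big(g(z+w)-g(z)\big)^2$.

\begin{lem}\label{lem:along}
$\sum_{(a,a')}Y_{aa'}\le C\,\cF(g)$.
\end{lem}

\begin{proof}
Write $q(z)=\sum_{s:\,s_a=1}\pi_s(z)Q_{a'}(z)$. For such an $s$, let $s'$ be $s$ with player $i$'s action replaced by $a'$, so that $Js'=Js+w$. In the term indexed by $s$, substitute $z=y+Js$. Since $\|Js\|_\infty\le1$, we have $\pi_s(z)Q_{a'}(z)\le C\pi_s(y)Q_{a'}(y)$. Therefore
\[
\sum_{(a,a')}Y_{aa'}\le C\sum_y\sum_{s\in\cS}\sum_{a'}\pi_s(y)Q_{a'}(y)\big(g(y+Js')-g(y+Js)\big)^2.
\]
If $s\sim\pi(y)$ and $a'\sim Q_i(y_i)$ are independent, then $s'$ also has law $\pi(y)$. Adding and subtracting $g(y)$ inside the square bounds the right side by $4C\cF(g)$.
\end{proof}

\subsection{A Tie with a Lasting Drift Is Short-Lived}

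Let $M(y)=\max_{s\in\cS}y\cdot s$ and $r_s(y)=M(y)-y\cdot s\ge0$. An action of player $k$ that trails her leader by $r$ has probability at most $e^{-\eta_kr}$. Its deficit $r$ is thus at most $1/\eta_k$ times the logarithm of its inverse probability. Her strategy has entropy at most $\log n_k$, so
\begin{equation}\label{eq:r}
\sum_s\pi_s(y)\,r_s(y)\le\sum_k\frac{\log n_k}{\eta_k}\le C\log d.
\end{equation}
Define
\[
\chi(y)=\frac1L\big(M(y)-M(y-Lw)\big)_+ .
\]
Informally, $\chi$ is an upward drift of $y_a-y_{a'}$ that persists on the time scale $L$. For every $s\in\cS$, it satisfies
\begin{gather}
0\le\chi\le2,\qquad|\chi(y+Js)-\chi(y)|\le2N/L,\label{eq:chi1}\\
w\cdot s\ge\chi(y)-r_s(y)/L\quad\text{whenever }\chi(y)>0,\label{eq:chi2}\\
(w\cdot s)_+\le\chi(y+Lw)+r_s(y)/L.\label{eq:chi3}
\end{gather}
Property \eqref{eq:chi1} holds because $w\cdot s\le2$ on $\cS$ and $M$ is $N$-Lipschitz for $\|\cdot\|_\infty$. Properties \eqref{eq:chi2} and \eqref{eq:chi3} follow from $M(y\mp Lw)\ge M(y)-r_s(y)\mp L\,w\cdot s$.

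Let $X_{aa'}=\sum_{y\in\Omega}q(y)\chi(y)^2g(y)^2$.

\begin{lem}\label{lem:drift}
$X_{aa'}\le C\dfrac{\log d}{L}\|g\|^2+CL\,\cF(g)$.
\end{lem}

\begin{proof}
Write $\eta=\eta_i$, $\theta=\eta(y_a-y_{a'})$ and $\psi(\theta)=1/(1+e^{-\theta})$. Then $0<\psi'\le1/4$ and $|(\log\psi')'|\le1$. Moreover,
\[
\psi'(\theta)=\frac{Q_a(y)Q_{a'}(y)}{(Q_a(y)+Q_{a'}(y))^2}\ge q(y).
\]
Consider the potential $\Phi(y)=\psi(\theta)\chi(y)\in[0,2]$. Writing $\chi$ for $\chi(y)$, we obtain from \eqref{eq:chi1} and then \eqref{eq:chi2} that
\begin{align*}
\Phi(y+Js)-\Phi(y)&\ge\chi\big[\psi(\theta+\eta\,w\cdot s)-\psi(\theta)\big]-\frac{2N}L\\
&\ge\chi\big[\psi(\theta+\eta\chi)-\psi(\theta)\big]-\frac{\eta\,r_s(y)}{2L}-\frac{2N}L\\
&\ge\eta e^{-2\eta}q(y)\chi^2-\frac{\eta\,r_s(y)}{2L}-\frac{2N}L .
\end{align*}
The second line is trivial when $\chi=0$. Averaging over $s$ and using \eqref{eq:r} gives
\begin{equation}\label{eq:potential}
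\eta e^{-2\eta}q\chi^2\le P\Phi-\Phi+\frac{C\log d}{L}.
\end{equation}
The chain is non-compressing, so $\sum_yP(g^2\Phi)\le\sum_yg^2\Phi$ and $\sum_yP(g^2)\le\|g\|^2$. By these two facts and Cauchy--Schwarz,
\begin{align*}
\sum_yg^2\,(P\Phi-\Phi)&\le\sum_y\E_y\Big[\big(g(y)^2-g(y^1)^2\big)\Phi(y^1)\Big]\\
&\le4\|g\|\sqrt{\cF(g)}\ \le\ \frac2L\|g\|^2+2L\,\cF(g).
\end{align*}
Multiplying \eqref{eq:potential} by $g^2$ and summing over $y$ proves the lemma.
\end{proof}

\subsection{Moving Along a Tie Creates a Lasting Drift}

By \eqref{eq:chi3}, translating the state by $Lw$ turns the present drift into a lasting one. This translation leaves $q$ unchanged, and Lemma \ref{lem:along} controls its effect on $g$.

\begin{proof}[Proof of Lemma \ref{lem:key}]
Both $(w\cdot s)_+$ and $\chi$ lie in $[0,2]$, so \eqref{eq:chi3} implies $(w\cdot s)_+^2\le\chi(y+Lw)^2+4r_s(y)/L$. By \eqref{eq:r},
\[
V_{aa'}(y)\le q(y)\chi(y+Lw)^2+\frac{C\log d}{L}.
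\]
Now use $g(y)^2\le2g(y+Lw)^2+2(g(y+Lw)-g(y))^2$ and the invariance of $q$ under translation by $w$:
\begin{align*}
\sum_yq(y)\chi(y+Lw)^2g(y)^2&\le2X_{aa'}+8\sum_yq(y)\big(g(y+Lw)-g(y)\big)^2\\
&\le2X_{aa'}+8L^2\,Y_{aa'} .
\end{align*}
The last step splits the difference into $L$ increments and applies Cauchy--Schwarz. Sum over the at most $d^2$ pairs $(a,a')$, and apply Lemmas \ref{lem:along} and \ref{lem:drift}.
\end{proof}

\section{Details of Theorem \ref{thm:noise}}

\subsection{Noise Moves the State Across a Tie}\label{app:fourier}

\begin{proof}[Proof of Lemma \ref{lem:fourier}]
Let $Kg(z)=\E\,g(z+\xi)$, so that $Pg=(Kg)\circ F$. By Lemma \ref{lem:volume}(a), $\|Pg\|\le\|Kg\|$. Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\cE(g)\ge\|g\|^2-\|Kg\|^2\ge\frac{\kappa}{(2\pi)^d}\int\min\{1,\|\omega\|_2^2\}\,|\hat g(\omega)|^2d\omega.
\end{equation}
Fix a value of $\xi$. Put $v=u_i(Q(y))+\xi_i$ and $R=1+\|\xi\|_\infty$. Then $v$ depends only on $y_{-i}$, so the shear $G(y)=(y_i+v,y_{-i})$ preserves Lebesgue measure. Since $d\ge4$,
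\[
|e^{\mathrm i\,\omega_i\cdot v}-1|^2\le\min\{4,\,dR^2\|\omega_i\|_2^2\}\le dR^2\min\{1,\|\omega_i\|_2^2\}.
\]
Apply Plancherel's theorem to $g\circ G-g$ in the variable $y_i$, for each fixed $y_{-i}$, and insert this bound. The bound does not depend on $y_{-i}$, so we may then apply Plancherel's theorem in the remaining variables. By \eqref{eq:planch},
\[
\|g\circ G-g\|^2\le dR^2\,\cE(g)/\kappa.
\]
Lemma \ref{lem:shear} now gives $\int B_i(y_i,v)g^2dy\le2R^2\sqrt{d/\kappa}\,\|g\|\sqrt{\cE(g)}$. Take the expectation over $\xi$.
\end{proof}

\subsection{Removing the Logarithm}\label{app:nolog}

Here $C$ and $c$ denote positive constants that may depend on the game, the noise and the $b_i$.

\begin{lem}\label{lem:nash}
If $t$ is a power of two, then $\|p_t\|^2\le Ct^{-d/2}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:volume}(a), $|\E\,\phi(F(y^t))|\le\|p_t\|\,\|\phi\|$ for all $\phi\in L^2$. Hence $F(y^t)$ has a density $f_t$ with $\|f_t\|\le\|p_t\|$, and $p_{t+1}=\nu*f_t$.

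Let $0<\rho\le1$. Outside the ball of radius $\rho$, we have $|\hat\nu|^2\le1-\kappa\rho^2$. Inside it, we use $|\hat\nu|\le1$ and $|\hat f_t|\le1$. The ball has volume at most $(2\pi\rho)^d$, so Plancherel's theorem gives
\[
\|p_{t+1}\|^2\le(1-\kappa\rho^2)\|p_t\|^2+\kappa\rho^2\cdot\rho^d.
\]
Iterating $t$ times, $\|p_{2t}\|^2\le e^{-\kappa\rho^2t}\|p_t\|^2+\rho^d$. For $t\ge d/\kappa$, choose $\rho^2=d/(\kappa t)$. Then
\[
(2t)^{d/2}\|p_{2t}\|^2\le(\sqrt2/e)^d\,t^{d/2}\|p_t\|^2+(2d/\kappa)^{d/2}.
\]
Since $\sqrt2/e<1$, the sequence $t^{d/2}\|p_t\|^2$ is bounded along powers of two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noise}(ii)]
The unique equilibrium $x^*$ is the only solution of the linear system $x\in\X$, $s\cdot Jx\le0$ $(s\in\cS)$. Hoffman's bound \cite{Hof52} states that the distance to the solution set of a feasible linear system is at most a constant times the largest violation. So $\|x-x^*\|_\infty\le C\gap(x)$ on $\X$. By \eqref{eq:gap},
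\begin{equation}\label{eq:hoffman}
\Big\|\sum_{\tau<t}x^\tau-tx^*\Big\|_\infty\le C\,\Reg(t),\qquad
\|y^t-y^0-tJx^*-W^t\|_\infty\le C\,\Reg(t).
\end{equation}
Let $D=\sum_iD_i$ and $S_T=\sum_{t=0}^TD(y^t)$. Summing Lemma \ref{lem:fourier} over $i$ shows that \eqref{eq:tail} holds for $D$, with $N\Gamma$ in place of $\Gamma$. By \eqref{eq:decomp} and \eqref{eq:hoffman},
\begin{equation}\label{eq:confine}
\|y^T-y^0-TJx^*\|_\infty\le C(1+S_T+Z_T).
\end{equation}

For $j\ge1$ and $r\ge1$, define the event
\[
E_j(r)=\Big\{S_{2^j}\ge r\,2^{j/2}\ \text{ and }\ S_{2^{j-1}}\le\tfrac34S_{2^j}\Big\}.
\]
We claim that $\Pr[E_j(r)]\le Ce^{-cr^2}$, uniformly in $j$. Put $n=2^j$. Split the event according to the value $\rho\in\{r,2r,4r,\dots\}$ for which $\rho\sqrt n\le S_n<2\rho\sqrt n$. By \eqref{eq:Z}, the probability that $Z_n\ge\rho\sqrt n$ is at most $Ce^{-c\rho^2}$. If instead $Z_n<\rho\sqrt n$, then \eqref{eq:confine} places $y^n$ in a deterministic cube of side $C\rho\sqrt n$. At the same time, $\sum_{t=n/2+1}^nD(y^t)\ge\rho\sqrt n/4$. By \eqref{eq:tail} with $\ell=c\rho^2$, and by Lemma \ref{lem:nash}, this has probability at most
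\[
Cn^{-d/4}\,(C\rho\sqrt n)^{d/2}\,e^{-c\rho^2}\le C\rho^{d/2}e^{-c\rho^2}.
\]
Summing over $\rho$, and decreasing $c$, proves the claim.

Now suppose $S_{2^k}\ge r2^{k/2}$, where $r>\max\{1,2\sup D\}$. Put $\gamma=\frac34\sqrt2>1$. If $S_{2^{j-1}}>\frac34S_{2^j}$ for all $1\le j\le k$, then $S_1\ge r\gamma^k>2\sup D$, which is impossible. So there is a largest $j\in\{1,\dots,k\}$ with $S_{2^{j-1}}\le\frac34S_{2^j}$. For this $j$,
\[
S_{2^j}\ge(3/4)^{k-j}S_{2^k}\ge r\gamma^{k-j}2^{j/2},
\]
and so $E_j(r\gamma^{k-j})$ occurs. Therefore
\[
\Pr\big[S_{2^k}\ge r2^{k/2}\big]\le\sum_{l\ge0}Ce^{-cr^2\gamma^{2l}}\le Ce^{-cr^2}.
\]
Since $S_T$ is nondecreasing, this extends to all $T$ and all $r>0$ after adjusting $C$ and $c$. Combining it with \eqref{eq:Z} and \eqref{eq:decomp} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

(i) The upper bound follows from Theorem \ref{thm:noise}(ii). For the lower bound, choose a player $i$ and one of her actions $a$ with $0<x_a^*<1$. Then $(Jx^*)_a\ge(Jx^*)_{a'}$ for each of her other actions $a'$.

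The noise has positive definite covariance. By Donsker's theorem, for large $T$ the following event has probability bounded away from zero:
\[
W_a^t-W_{a'}^t\ge\sqrt T\qquad\text{for all such $a'$ and all }T/2\le t\le T.
\]
Suppose this event occurs and $\max_{t\le T}\Reg(t)\le\varepsilon\sqrt T$. If $\varepsilon$ is a small enough constant and $T$ is large, then \eqref{eq:hoffman} gives $y_a^t-y_{a'}^t\ge\sqrt T/2$ on the same range of $t$. Comparing $x_i^t$ with $e_a$ in \eqref{eq:ftrl} yields $(1-x_a^t)\sqrt T/2\le b_i$.

So the average of $x_a^t$ over $T/2\le t<T$ is $1-O(T^{-1/2})$. By \eqref{eq:hoffman}, this average is also $x_a^*+O(T^{-1/2})$, a contradiction for large $T$. Hence $\max_{t\le T}\Reg(t)>\varepsilon\sqrt T$ with probability bounded away from zero. Since $\Reg(t)\ge0$, the claim follows.

\medskip
(ii) We use \cite[Theorem 1.1]{ALW26}. It states that for each $k\ge2$ there is a rational payoff matrix on which simultaneous fictitious play, after one prescribed first round, always has unique best responses and has gap $\Theta(t^{-1/k})$.

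Scale this matrix into $[-1,1]$, and let $y^0$ be the payoff vector after the prescribed round. Dropping that round changes the regret by $O(1)$. By rationality, there is a $\gamma>0$ such that each player's leading action always leads by at least $\gamma$.

Take $\sigma=c/\sqrt T$ with $c$ small. By \eqref{eq:Z}, $\max_{t\le T}\|W^t\|_\infty\le\gamma/4$ with probability at least $1/2$. On this event, induction on $t$ shows that the noisy process has the same leaders as the noiseless one, with a lead of at least $\gamma/2$. Fictitious play selects these leaders. So does gradient descent with $\eta_i\ge2/\gamma$, because it plays the leader with probability one whenever the lead is at least $1/\eta_i$. Thus
\[
\Reg(T)=\Omega(T^{1-1/k})=\Omega\big(\sigma^{-(1-2/k)}\sqrt T\big).
\]
Without noise, the same argument shows that gradient descent follows the slow trajectory forever. \qed

\end{document}
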